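\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}

\title[Maximal $u$-entropy and unstable translations]
{Measures of maximal $u$-entropy and\\ translations along strong-unstable leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

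\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ures, Viana, Yang and Yang: if a partially hyperbolic
diffeomorphism factors over Anosov and has $c$-mostly contracting center, then its ergodic measures
of maximal $u$-entropy are finite in number, and their supports are disjoint finite unions of
minimal sets of the strong-unstable foliation. The proof treats the leaves as the orbits of a group
of translations. It needs neither Markov partitions nor periodic points.
\end{abstract}

\maketitle

\section{Introduction}

A transitive Anosov diffeomorphism has exactly one measure of maximal entropy, and the classical
route to this fact goes through Markov partitions (see Bowen~\cite{Bow75}).
For a partially hyperbolic diffeomorphism one may count only the entropy produced along the
strong-unstable foliation $\cF^{uu}$. The resulting \emph{$u$-entropy} $h_\mu(f,\cF^{uu})$ of an
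invariant measure has its origin in Ledrappier, Strelcyn~\cite{LS82} and Ledrappier, Young~\cite{LY85}.
Its topological counterpart $h(f,\cF^{uu})$ is the growth rate of the volume of strong-unstable disks,
studied by Saghin, Xia~\cite{SX09}. Hu, Hua, Wu~\cite{HHW17} showed that the second quantity is the
maximum of the first. The measures with $h_\mu(f,\cF^{uu})=h(f,\cF^{uu})$ are the
\emph{measures of maximal $u$-entropy}.

Ures, Viana, Yang, Yang~\cite{UVYY24} described these measures for the following class of maps.
Let $f$ be a $C^1$ diffeomorphism of a compact manifold $M$, with a partially hyperbolic and
dynamically coherent splitting $E^{cs}\oplus E^{uu}$. It \emph{factors over Anosov} when there are a
hyperbolic automorphism $A$ of a torus $\TT^d$ and a continuous surjection $\pi:M\to\TT^d$ with
three properties:
\begin{enumerate}
\item[(H1)] $\pi\circ f=A\circ\pi$;
\item[(H2)] the restriction of $\pi$ to a strong-unstable leaf is a homeomorphism onto an unstable
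leaf of $A$;
\item[(H3)] center-stable leaves are sent by $\pi$ to stable leaves of $A$.
\end{enumerate}
By (H2), Lebesgue measure on the unstable leaves of $A$ lifts to \emph{reference measures} on the
leaves of $\cF^{uu}$. The map has \emph{$c$-mostly contracting center} when every reference measure
gives positive mass to
\begin{equation}\label{eq.N}
N=\Big\{y\in M:\ \limsup_{n\to\infty}\frac1n\log\|Df^n|_{E^{cs}_y}\|<0\Big\}.
\end{equation}
The main theorem of~\cite{UVYY24}, which we prove again here, reads as follows.

\begin{main}[Ures, Viana, Yang, Yang]\label{main}
Let $f$ be a $C^1$ diffeomorphism that factors over Anosov and has $c$-mostly contracting center.
Then the ergodic measures of maximal $u$-entropy form a finite non-empty set, and no two of their
supports meet. Every one of these supports splits into finitely many connected components.
Each component is a union of leaves of $\cF^{uu}$, all of which are dense in it.
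\end{main}

The original proof, which is the only one we know of, lifts a Markov partition of $A$ to $M$.
It identifies the maximizing measures through a rigidity theorem comparing the $u$-entropies of
$\mu$ and $\pi_*\mu$, and the uniqueness of the measure of maximal entropy of $A$.
Finiteness then comes from a compactness theorem of Hu, Wu, Zhu~\cite{HWZ} and the holonomies of
Pesin stable manifolds. For the density of leaves, periodic saddles are produced by a $C^1$ version
of Katok's shadowing lemma, which rests on Liao's shadowing lemma, and the inclination lemma is
applied to them. This follows the pattern set for physical measures by Bonatti, Viana~\cite{BV00},
Viana, Yang~\cite{VY13} and Dolgopyat, Viana, Yang~\cite{DVY16}.

We lift translations instead. By (H2), the unstable subspace $V\subset\RR^d$ of $A$ acts on $M$, and
the orbits are the strong-unstable leaves. A convexity inequality shows that an $f$-invariant measure
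has maximal $u$-entropy exactly when it is also invariant under $V$.
Two observations then give the theorem.
\begin{itemize}
\item Finitely many center-stable disks whose iterates shrink to points meet all the leaves.
Their iterates still meet all the leaves, so there are no more minimal sets than disks
(Lemma~\ref{l.finite}). This replaces the periodic points.
\item A center-stable holonomy between two leaves is made of countably many translations of $V$.
So the Hopf argument applies at every point of the support of a maximizing ergodic measure, with no
control on the size of stable manifolds (Lemma~\ref{l.hopf}).
\end{itemize}
Thus the minimal sets are found first, and the measures are then matched with them.
No result of~\cite{UVYY24} is used. We take for granted the foliations and partitions that enter the
definitions, and textbook theorems: disintegration of measures, Birkhoff, Markov--Kakutani and
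Krein--Milman. All that remains of Pesin theory is the elementary Lemma~\ref{l.disk}.

Several ingredients are adapted from earlier work. Flows along unstable leaves were studied by
Marcus~\cite{Mar75}; see also Bowen, Marcus~\cite{BM77}. The convexity argument of
Lemma~\ref{l.jensen} is that of Ledrappier~\cite{Led84} and Ledrappier, Young~\cite{LY85}.
Margulis, Tomanov~\cite{MT94} used it to characterize horospherical invariance on homogeneous spaces,
and Buzzi, Fisher, Tahzibi~\cite{BFT} applied it to Margulis measures (see also
Tahzibi~\cite[Section~5]{Tah}, and Buzzi, Shi, Yang, Yang~\cite{BSYY} for related results on
one-dimensional expanding foliations). Ures, Viana, Yang, Yang~\cite[Theorem~A]{UVYY2} deduced
from~\cite{UVYY24} that maximizing measures induce invariant transverse measures, which expresses
translation invariance in another language. Our count of minimal sets resembles the count of atoms in
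Ruelle, Wilkinson~\cite{RW01}. Transversals meeting all leaves appear in Bonatti, D\'\i az,
Ures~\cite{BDU02}, and stable disks serve to bound the number of minimal sets in Crovisier, Potrie,
Sambarino~\cite{CPS}.

Section~\ref{s.definitions} introduces the translations and splits Theorem~\ref{main} into
Theorems~\ref{main.entropy} and~\ref{main.minimal}. These are proved in Sections~\ref{s.entropy}
and~\ref{s.gibbs}. Section~\ref{s.skeleton}, which is not needed for Theorem~\ref{main}, recovers
the further description of the supports by skeletons and homoclinic classes given in~\cite{UVYY24}.

\section{Definitions and statements}\label{s.definitions}

From now on $f$ factors over Anosov. The word \emph{leaf}, used alone, means strong-unstable leaf.

\subsection{Partial hyperbolicity}

The splitting $TM=E^{cs}\oplus E^{uu}$ is continuous and $Df$-invariant, and $Df|_{E^{uu}}$ is a
uniform expansion that dominates $Df|_{E^{cs}}$. The bundle $E^{uu}$ is tangent to an invariant
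foliation $\cF^{uu}$, whose local leaves are $C^1$ disks depending continuously on the point in the
$C^1$ topology (Hirsch, Pugh, Shub~\cite{HPS77}). Dynamical coherence provides an invariant foliation
$\cF^{cs}$ tangent to $E^{cs}$. We write $\cF^{uu}_\rho(x)$ and $\cF^{cs}_\rho(x)$ for the closed
balls of radius $\rho$ in the leaves of these foliations. By transversality, for each $\rho>0$ there
is $\eta>0$ such that
\begin{equation}\label{eq.transverse}
\dist(x,y)<\eta\quad\Longrightarrow\quad\cF^{uu}_\rho(x)\cap\cF^{cs}_\rho(y)\neq\emptyset .
\end{equation}

A union of leaves is called \emph{$u$-saturated}. A \emph{minimal set} is a non-empty compact
$u$-saturated set that contains no smaller one or, equivalently, in which every leaf is dense.
It need not be $f$-invariant. Minimal sets are connected and pairwise disjoint, and $f$ permutes them.
By Zorn's lemma, every non-empty compact $u$-saturated set contains one.
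A \emph{cycle} is a union $K\cup f(K)\cup\dots\cup f^{q-1}(K)$, where $K$ is a minimal set with $f^q(K)=K$.

\subsection{Translations}

Let $\RR^d=V^s\oplus V$ be the splitting into the stable and unstable subspaces of $A$, and let $B_r$
be the closed ball of radius $r$ around $0$ in $V$. The unstable leaf of $a\in\TT^d$ is parametrized
bijectively by $v\mapsto a+v$, $v\in V$. So, by (H2), for $x\in M$ and $v\in V$ we may define
$$
x+v=\text{the point of $\cF^{uu}(x)$ that $\pi$ sends to $\pi(x)+v$,}
$$
and $v\mapsto x+v$ is a homeomorphism from $V$ onto the leaf of $x$, with its intrinsic topology.
From the definition and (H1),
\begin{equation}\label{eq.commute}
(x+v)+w=x+(v+w)\qquad\text{and}\qquad f(x+v)=f(x)+Av .
\end{equation}
We call the maps $T_v(x)=x+v$ \emph{translations}. They are homeomorphisms of $M$:

\begin{lemma}\label{l.continuous}
The map $(x,v)\mapsto x+v$ is continuous. For each small $\epsilon>0$ there is $r>0$ such that
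$x+B_r\subset\cF^{uu}_\epsilon(x)\subset x+B_1$ for all $x\in M$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be so small that $\pi$ sends $\epsilon$-close points to points at distance less
than $1/4$. By continuity of the local leaves, $X=\{(x,y):y\in\cF^{uu}_\epsilon(x)\}$ is compact, and
so is the subset $X'$ of pairs at leaf distance exactly $\epsilon$. For $(x,y)\in X$ write
$y=x+v(x,y)$. As $y$ moves in the connected set $\cF^{uu}_\epsilon(x)$, the vector $v(x,y)$ moves
continuously, stays within $1/4$ of $\ZZ^d$, and vanishes at $y=x$. Hence it is the shortest lift of
$\pi(y)-\pi(x)$. In particular $v$ is continuous on $X$, and $|v|<1$.

Since $v$ has no zero on $X'$, we have $|v|>r$ on $X'$ for some $r>0$. Then the connected set $x+B_r$
cannot leave $\cF^{uu}_\epsilon(x)$. The continuous injection $(x,y)\mapsto(x,v(x,y))$ of the compact
set $X$ has a continuous inverse, so $(x,v)\mapsto x+v$ is continuous on $M\times B_r$.
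The group law extends this to $M\times V$.
\end{proof}

\subsection{Reference measures}

Let $m$ be Lebesgue measure on $V$. For a Borel set $Y\subset M$ put
$$
m_x(Y)=m\big(\{v\in V:x+v\in Y\}\big).
$$
This measure depends only on the leaf of $x$. By \eqref{eq.commute},
\begin{equation}\label{eq.jacobian}
m_{f(x)}(f(Y))=e^{\chi}\,m_x(Y),\qquad\text{where }\chi=\log\big|\det A|_V\big| .
\end{equation}
The reference measures of~\cite{UVYY24} are the normalized restrictions of the $m_x$ to the plaques
of a Markov partition. Every leaf contains such plaques, so $c$-mostly contracting center implies
\begin{equation}\label{eq.mostly}
m_x(N)>0\quad\text{for every }x\in M,
\end{equation}
with $N$ as in \eqref{eq.N}. We use the hypothesis only in this form.

\subsection{Entropy and Gibbs $u$-states}

The number $h(f,\cF^{uu})$ is the supremum of $\limsup_n\frac1n\log\vol f^n(D)$ over the compact
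disks $D$ of full dimension in a leaf, where $\vol$ is the Riemannian volume of the leaves.

Let $\mu$ be an $f$-invariant probability measure. A measurable partition $\xi$ is
\emph{subordinate} to $\cF^{uu}$ if $f^{-1}\xi$ refines $\xi$ and, for $\mu$-almost every $x$, the
atom $\xi(x)$ is a neighborhood of $x$ inside its leaf, with uniformly bounded leaf diameter. Then
$$
h_\mu(f,\cF^{uu})=H_\mu(f^{-1}\xi\mid\xi).
$$
Subordinate partitions exist (see \cite{LS82} and Yang~\cite[Lemma~3.2]{Yan}), and they all give the
same value \cite[Lemma~3.1.2]{LY85}. We take $\xi$ to be generated by countably many Borel sets, as
it is in those constructions.

By a \emph{$c$-Gibbs $u$-state} we mean a probability measure invariant under $f$ and under all
translations. Remark~\ref{r.same} shows that this agrees with the definition in~\cite{UVYY24}, so the
next statement is Theorem~B of that paper. Ergodicity always refers to $f$.

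\begin{main}\label{main.entropy}
For any diffeomorphism that factors over Anosov, the measures of maximal $u$-entropy are precisely
the $c$-Gibbs $u$-states.
\end{main}

\begin{main}\label{main.minimal}
Let $f$ be as in Theorem~\ref{main}. Then there are finitely many minimal sets, and
$\mu\mapsto\supp\mu$ is a bijection from the ergodic $c$-Gibbs $u$-states to the cycles.
\end{main}

Distinct cycles are disjoint, and the connected components of a cycle are the minimal sets that form
it. So Theorems~\ref{main.entropy} and~\ref{main.minimal} together give Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main.entropy}}\label{s.entropy}

\begin{lemma}\label{l.growth}
$h(f,\cF^{uu})=\chi$.
\end{lemma}

\begin{proof}
Any disk $D$ lies between two sets of the form $x+B_s$, and $f^n(x+B_s)=f^n(x)+A^nB_s$.
The ellipsoid $A^nB_s$ has measure $e^{n\chi}m(B_s)$, and all its axes tend to infinity.
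So there is $C>1$ such that, for large $n$, it is covered by at most $Ce^{n\chi}$ translates of $B_r$
and contains at least $C^{-1}e^{n\chi}$ disjoint translates of $B_1$.
By Lemma~\ref{l.continuous}, the same two counts hold for $f^n(x+B_s)$ and the balls
$\cF^{uu}_\epsilon(\cdot)$. The volumes of these balls are bounded away from zero and infinity.
\end{proof}

Fix an $f$-invariant probability measure $\mu$ and a subordinate partition $\xi$. Almost every atom
$\xi(x)$ has finite positive $m_x$-measure. It therefore carries two probability measures: the
conditional measure $\mu_x$ of $\mu$ (Rokhlin~\cite{Rok67}), and the normalized restriction $\nu_x$
of $m_x$.

\begin{lemma}\label{l.jensen}
We have $h_\mu(f,\cF^{uu})\le\chi$, with equality if and only if $\mu_x=\nu_x$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $\xi_n=f^{-n}\xi$, and put $a_n(x)=\mu_x(\xi_n(x))$ and $b_n(x)=\nu_x(\xi_n(x))$.
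Since the partitions $\xi_n$ increase,
$$
\int-\log a_n\,d\mu=H_\mu(\xi_n\mid\xi)=n\,h_\mu(f,\cF^{uu}).
$$
Let $\phi(x)=\log m_x(\xi(x))$ and $u=\phi-\phi\circ f^n$. By \eqref{eq.jacobian},
$-\log b_n=n\chi+u$, and in particular $u\ge-n\chi$. If $\phi$ is truncated at the levels $\pm R$,
then $u$ becomes a function of zero integral, whose positive and negative parts increase to those of
$u$ as $R\to\infty$. Hence $\int u^+d\mu=\int u^-d\mu<\infty$, and $\int-\log b_n\,d\mu=n\chi$. Therefore
\begin{equation}\label{eq.jensen}
n\big(h_\mu(f,\cF^{uu})-\chi\big)=\int\log\frac{b_n}{a_n}\,d\mu
\le\int\Big(\frac{b_n}{a_n}-1\Big)\,d\mu\le0 .
\end{equation}
To see the last inequality, note that almost every atom of $\xi_n$ has interior in its leaf.
So almost every $\mu_x$ is carried by countably many atoms $P$ of $\xi_n$ with $\mu_x(P)>0$, and
$\int(b_n/a_n)\,d\mu_x=\sum_P\nu_x(P)\le1$.

If $\mu_x=\nu_x$ almost everywhere, then $a_n=b_n$ and $h_\mu(f,\cF^{uu})=\chi$.
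Conversely, since $\log t<t-1$ for $t\neq1$, the equality $h_\mu(f,\cF^{uu})=\chi$ forces $a_n=b_n$
almost everywhere in \eqref{eq.jensen}, for every $n$. Then $\mu_x(P)=\nu_x(P)$ for all the atoms $P$
above. Their diameters tend to zero uniformly as $n\to\infty$, so $\mu_x$ and $\nu_x$ give the same
integral to every continuous function.
\end{proof}

\begin{lemma}\label{l.invariant}
We have $\mu_x=\nu_x$ for $\mu$-almost every $x$ if and only if $\mu$ is invariant under all translations.
\end{lemma}

\begin{proof}
Suppose that $\mu_x=\nu_x$ almost everywhere. We argue as in Mautner's lemma.
In the total variation norm,
$$
\Delta(v):=\|(T_v)_*\mu-\mu\|\le\int\|(T_v)_*\nu_x-\nu_x\|\,d\mu(x).
$$
The right side tends to zero as $v\to0$, by continuity of translations in $L^1(m)$ and dominated
convergence. But $\Delta(v)=\Delta(A^{-n}v)$ for every $n$, by \eqref{eq.commute} and the
$f$-invariance of $\mu$. Since $A^{-n}v\to0$, we get $\Delta(v)=0$.

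Now suppose that $\mu$ is translation invariant. For $x,y$ in one leaf, let
$\kappa(x,y)=1/m_x(\xi(x))$ if $y\in\xi(x)$ and $0<m_x(\xi(x))<\infty$, and $\kappa(x,y)=0$ otherwise.
This function is symmetric. For a Borel set $Y$, the substitution $y=x+v$ gives
$$
\begin{aligned}
\int\nu_x(Y)\,d\mu(x)
&=\iint\kappa(x,x+v)\,\mathbf 1_Y(x+v)\,d\mu(x)\,dm(v)\\
&=\iint\kappa(y,y-v)\,\mathbf 1_Y(y)\,d\mu(y)\,dm(v)=\mu(Y).
\end{aligned}
$$
As $\nu_x$ is carried by $\xi(x)$ and depends only on this atom, uniqueness of the disintegration
gives $\mu_x=\nu_x$ almost everywhere.
\end{proof}

These three lemmas prove Theorem~\ref{main.entropy}.

\begin{remark}\label{r.same}
The definition of $c$-Gibbs $u$-state in~\cite{UVYY24} asks that, on each Markov set, the conditional
measures on the plaques be the normalized restrictions of the $m_x$. The second half of the last
proof, applied to the partition of a Markov set into plaques, derives this from translation
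invariance. The first half gives the converse, because it only needs the $f$-invariant measure $\mu$
to be an average of measures absolutely continuous with respect to the $m_x$.
\end{remark}

\section{$c$-Gibbs $u$-states}\label{s.gibbs}

In this section $f$ is as in Theorem~\ref{main}. We first construct $c$-Gibbs $u$-states, then use
them to find contracted center-stable disks, and finally prove Theorem~\ref{main.minimal}.

\subsection{Existence}

The support of a $c$-Gibbs $u$-state $\mu$ is invariant under $f$ and under translations, so it is
$u$-saturated. By Fubini, $\int m_x(Y)\,d\mu(x)=\int\mu(T_v^{-1}Y)\,dm(v)$ for every Borel set $Y$. Hence
\begin{equation}\label{eq.fubini}
\mu(Y)=0\quad\Longleftrightarrow\quad m_x(Y)=0\text{ for $\mu$-almost every $x$.}
\end{equation}

\begin{lemma}\label{l.existence}
Every non-empty, compact, $f$-invariant, $u$-saturated set $X$ carries an ergodic $c$-Gibbs $u$-state.
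\end{lemma}

\begin{proof}
The Markov--Kakutani theorem says that commuting continuous affine self-maps of a non-empty compact
convex set have a common fixed point. So the translation invariant probability measures on $X$ form a
non-empty compact convex set. By \eqref{eq.commute}, $f_*$ preserves this set, and so has fixed
points in it. These are the $c$-Gibbs $u$-states on $X$. By Krein--Milman, we may choose an extreme
one, $\mu$.

For a continuous function $\varphi$, the function
$\varphi^-=\limsup_n\frac1n\sum_{j=0}^{n-1}\varphi\circ f^{-j}$ is $f$-invariant. It is also constant
on leaves, because $f^{-1}$ contracts them. If a set $\{\varphi^->t\}$ and its complement both had
positive measure, the normalized restrictions of $\mu$ to them would be $c$-Gibbs $u$-states,
contrary to extremality. So each $\varphi^-$ is constant almost everywhere, and $\mu$ is ergodic.
\end{proof}

\subsection{Stable disks}

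A \emph{stable disk} is a disk $D$, open in a center-stable leaf, such that $\diam f^n(D)\to0$ as
$n\to+\infty$. Both $f$ and $f^{-1}$ send stable disks to stable disks.
Put $\psi_k(y)=\log\|Df^k|_{E^{cs}_y}\|$. Let $S$ be the Borel set of points $y$ for which there are
$k\ge1$ and $C,c>0$ with
\begin{equation}\label{eq.S}
\sum_{j=0}^{n-1}\psi_k(f^{jk}(y))\le C-cn\quad\text{for all }n\ge1 .
\end{equation}
The next lemma is standard; compare Alves, Bonatti, Viana~\cite[Lemma~2.7]{ABV00}.

\begin{lemma}\label{l.disk}
Every $y\in S$ is the center of a stable disk, whose radius depends only on $k$, $C$ and $c$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $\psi_k$ varies by at most $c/2$ between $\delta$-close points.
Let $\gamma\subset\cF^{cs}(y)$ be a curve starting at $y$, of length at most $\delta e^{-C}$.
If $f^{jk}(\gamma)$ has length at most $\delta$ for all $0\le j<n$, then
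$\|Df^{nk}|_{E^{cs}}\|\le e^{C-cn/2}$ along $\gamma$, so $f^{nk}(\gamma)$ has length at most
$\delta e^{-cn/2}$. By induction this bound holds for every $n$. As $Df$ is bounded, the open ball of
radius $\delta e^{-C}$ around $y$ in $\cF^{cs}(y)$ is a stable disk.
\end{proof}

\begin{lemma}\label{l.positive}
Every ergodic $c$-Gibbs $u$-state $\mu$ has $\mu(S)>0$. Consequently, every non-empty, compact,
$f$-invariant, $u$-saturated set contains a point $x$ with $m_x(S)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq.mostly} and \eqref{eq.fubini}, the invariant set $N$ has positive measure, hence full
measure. The functions $\psi_k/k$ are uniformly bounded, so Fatou's lemma gives a $k$ with
$\int\psi_k\,d\mu<0$. By Birkhoff's theorem for $f^k$, the averages of $\psi_k$ have a negative limit
on a set of positive measure, and this set lies in $S$.
The second claim follows from the first, Lemma~\ref{l.existence} and \eqref{eq.fubini}.
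\end{proof}

\subsection{Proof of Theorem~\ref{main.minimal}}

\begin{lemma}\label{l.finite}
There are finitely many minimal sets.
\end{lemma}

\begin{proof}
Let $D$ be a stable disk. The union $D+V$ of the leaves that meet $D$ is open, because it contains a
neighborhood of $D$, by \eqref{eq.transverse}, and translations are homeomorphisms.
So the set of points whose leaf meets no stable disk is compact, $f$-invariant and $u$-saturated.
It is disjoint from $S$ by Lemma~\ref{l.disk}, hence empty by Lemma~\ref{l.positive}.
By compactness of $M$, there are stable disks $D_1,\dots,D_\ell$ whose union meets every leaf.

Since $f$ permutes the leaves, $f^n(D_1)\cup\dots\cup f^n(D_\ell)$ also meets every leaf, for each $n$.
Suppose there were $\ell+1$ minimal sets. Then for each $n$ some $f^n(D_i)$ would meet two of them.
This is impossible for large $n$, since these sets lie at positive distance from one another.
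\end{proof}

The \emph{basin} $\cB(\mu)$ of a measure $\mu$ is the Borel set of points $y$ such that
$\frac1n\sum_{j=0}^{n-1}\delta_{f^j(y)}\to\mu$. A stable disk that meets $\cB(\mu)$ is contained in it.

\begin{lemma}\label{l.hopf}
Let $\mu$ be an ergodic $c$-Gibbs $u$-state. For every $x\in\supp\mu$, the basin $\cB(\mu)$ contains
$m_x$-almost every point of $S$.
\end{lemma}

\begin{proof}
The basin has full $\mu$-measure. So, by \eqref{eq.fubini}, there are points $y_j\to x$ such that each set
$$
Z_j=\{w\in V:y_j+w\notin\cB(\mu)\}
$$
is $m$-null. The point $\pi(y_j)-\pi(x)\in\TT^d$ has countably many lifts to $\RR^d$. Let $Q_j$ be the
set of their projections to $V$ along $V^s$. Then $Z=\bigcup_j(Z_j+Q_j)$ is $m$-null.

Take $v\notin Z$ with $x+v\in S$, and let $D$ be a stable disk around $x+v$. Since $y_j+v\to x+v$,
\eqref{eq.transverse} gives $j$ and $w$ with $y_j+w\in D$. By (H3), the points $\pi(x)+v$ and
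$\pi(y_j)+w$ lie in one stable leaf of $A$, which means that $v-w\in Q_j$. Hence $w\notin Z_j$.
So $D$ meets $\cB(\mu)$, and therefore $x+v\in\cB(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.minimal}]
By Lemma~\ref{l.finite}, every minimal set is part of a cycle. Using Lemma~\ref{l.positive}, fix in
each cycle $\Lambda$ a point $x_\Lambda$ with $m_{x_\Lambda}(S)>0$.

Let $\mu$ be an ergodic $c$-Gibbs $u$-state. Its support contains a minimal set and hence, being
invariant, a cycle $\Lambda$. By Lemma~\ref{l.hopf},
\begin{equation}\label{eq.basin}
m_{x_\Lambda}\text{-almost every point of $S$ lies in }\cB(\mu).
\end{equation}
In particular, the compact invariant set $\Lambda$ meets $\cB(\mu)$, so $\supp\mu=\Lambda$.
Distinct measures have disjoint basins, so \eqref{eq.basin} also shows that $\Lambda$ determines $\mu$.
Finally, every cycle carries an ergodic $c$-Gibbs $u$-state by Lemma~\ref{l.existence}, and it is the
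support of that state because distinct cycles are disjoint.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Skeletons}\label{s.skeleton}

Theorem~C of~\cite{UVYY24} also describes the supports in terms of periodic points.
A \emph{skeleton}, in the sense of~\cite{DVY16}, is a finite set of hyperbolic periodic points $p_i$
of stable dimension $\dim E^{cs}$, such that every leaf meets some $W^s(\Orb(p_i))$ transversely, and
$W^u(p_i)\cap W^s(\Orb(p_j))=\emptyset$ for $i\neq j$. The \emph{homoclinic class} of $p_i$ is the
closure of the transverse intersections of $W^s(\Orb(p_i))$ and $W^u(\Orb(p_i))$.
Together with Theorem~\ref{main.minimal}, the next proposition gives that description.
No shadowing lemma is needed, because closing an orbit in the unstable direction amounts to a linear
equation in $V$.

\begin{proposition}
Each cycle $\Lambda$ contains a hyperbolic periodic point $p$ of stable dimension $\dim E^{cs}$.
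Both the closure of $W^u(\Orb(p))$ and the homoclinic class of $p$ are equal to $\Lambda$.
Choosing one such point in each cycle yields a skeleton.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.positive} and Poincar\'e recurrence, some $y\in\Lambda$ satisfies \eqref{eq.S} and is
recurrent for $g=f^k$. Let $n\to\infty$ along a sequence with $g^n(y)\to y$.
Take a small closed disk $D$ around $y$ inside a stable disk, and let $H$ be the projection of a
neighborhood of $y$ into $D$ along local leaves. The sets $g^n(D)$ converge to $y$. So, for large $n$,
Brouwer's theorem gives a fixed point $z_n$ of $H\circ g^n:D\to D$. Then $z_n\to y$ and
$g^n(z_n)=z_n+w_n$, where $w_n\to0$ by the proof of Lemma~\ref{l.continuous}. Put
$$
L=A^k|_V,\qquad v_n=(I-L^n)^{-1}w_n,\qquad p_n=z_n+v_n .
$$
By \eqref{eq.commute}, $g^n(p_n)=p_n$ and $g^j(p_n)=g^j(z_n)+L^{j-n}(L^{-n}-I)^{-1}w_n$.
The last vector tends to zero uniformly in $0\le j\le n$. So does $\dist(g^j(z_n),g^j(y))$, because
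$z_n\to y$ inside a stable disk. Hence, for large $n$,
$$
\sum_{j=0}^{l-1}\psi_k(g^j(p_n))\le C-cl/2\quad\text{for }1\le l\le n .
$$
If $n\ge4C/c$, the sum for $l=n$ is at most $-cn/4$. Thus $p_n$ is hyperbolic with stable space
$E^{cs}_{p_n}$, and it satisfies \eqref{eq.S} with $c/4$ in place of $c$. By Lemma~\ref{l.disk}, it has
a stable disk of radius independent of $n$. Since $p_n\to y$, this disk meets
$\cF^{uu}(y)\subset\Lambda$ for large $n$. As $\Lambda$ is closed and invariant, $p=p_n$ lies in $\Lambda$.

Let $K$ be the minimal set containing $p$, let $q$ be the period of $p$, and let $D_p\subset W^s(p)$
be a stable disk around $p$. The leaf $W^u(p)=\cF^{uu}(p)$ is dense in $K$, so $W^u(\Orb(p))$ is dense
in $\Lambda$. Every leaf of $K$ meets $D_p$, so the interiors of the sets $D_p+B_R$, $R>0$, cover $K$.
Hence $K\subset D_p+B_R$ for some $R$. Applying $f^{-jq}$ gives $K\subset W^s(p)+A^{-jq}B_R$ for all
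$j\ge1$. So $W^s(p)$ meets $W^u(p)$ in a dense subset of $W^u(p)$. These intersections are transverse,
since $W^s(p)$ is open in $\cF^{cs}(p)$. Therefore the homoclinic class of $p$ is $\Lambda$.

Now choose such a point $p_i$ in each cycle $\Lambda_i$. The closure of any leaf contains a minimal
set, and hence a point of some $\Orb(p_i)$. By \eqref{eq.transverse}, the leaf meets $W^s(\Orb(p_i))$
transversely. For $i\neq j$, the leaf $W^u(p_i)$ lies in the compact invariant set $\Lambda_i$, which
misses $\Orb(p_j)$. So it cannot meet $W^s(\Orb(p_j))$.
\end{proof}

\end{document}
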